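\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}

\title{Self delta-equivalence classes of links and claspers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two links are self $\Delta$-equivalent if they are related by $\Delta$-moves each of which involves only one component. Nakanishi and Ohyama classified 2-component links up to this relation, and the problem has remained open for three or more components. We solve it for any number of components. Using claspers, we put string links in a unique standard form. They are classified by the Milnor invariants in which each index occurs at most twice, together with finitely many coefficients of a non-commutative torsion. Links are classified by the standard forms modulo an explicit finite table of relations. As applications, we obtain a computable complete invariant of links, and we classify 3-component links with linking numbers $\pm1$ by coefficients of Conway polynomials.
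\end{abstract}

\maketitle

\section{Introduction}\label{int}

All links and string links below are tame, ordered and oriented. A \textit{$\Delta$-move} is a band sum with the Borromean rings. Links are classified up to $\Delta$-moves by their linking numbers \cite{Ma,MN}. A $\Delta$-move is a \textit{self $\Delta$-move} if its three arcs lie on one component. The equivalence relation generated by these moves and isotopies is called \textit{self $\Delta$-equivalence}, $\Delta$-link homotopy, or self $C_2$-equivalence. It is the first refinement of Milnor's link-homotopy in the sequence of self $C_k$-equivalences.

Let $\nabla_k$ be the coefficient of $z^k$ in the Conway polynomial. For a link $L=K_1\cup\dots\cup K_n$, put
$$\delta(L)=\nabla_{n+1}(L)-\nabla_{n-1}(L)\sum_i\nabla_2(K_i).$$
The 2-component case was settled by Nakanishi and Ohyama.

\begin{theorem}[\cite{NO}]\label{NO}
The linking number and $\delta$ classify 2-component links up to self $\Delta$-equivalence.
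\end{theorem}

The classification for three or more components is stated as an open problem in \cite[Section 1]{Y1}; see also \cite{Oh}. We recall the partial results. For a sequence $I$ of indices, let $r(I)$ be the largest number of times that one index occurs in $I$. The Milnor invariants with $r(I)\le2$ are invariant under self $\Delta$-moves, both for links and for string links \cite{FY1,Y2}. Yasuhara \cite{Y1} classified the $n$-component links for which these invariants vanish in all lengths less than $2n$. In particular, he characterized the class of the trivial link. Pretzel links were treated recently in \cite{NST}.

For string links, the Milnor invariants with $r(I)\le2$ classify the coarser relation generated by self $\Delta$-moves and concordance \cite{Y2}. They do not classify self $\Delta$-equivalence itself, for which a classification is known in the case of two strands \cite{FY2,Me}. Melikhov \cite{Me} proposed to approach the case of more strands through invariants of link maps.

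Kotorii and Mizusawa \cite{KM} described Levine's link-homotopy classification of 4-component links \cite{L} in three steps. They put a link in a standard form made of Habiro's claspers \cite{Ha}, tabulated the changes caused by sweeping an arc around a component, and solved the resulting orbit problem degree by degree as in Habegger and Lin \cite{HL}. We carry out this program for self $\Delta$-equivalence and any number of components.

We begin with string links. In Section \ref{main} we define an integer $\tau_\sigma(I)$ for a string link $\sigma$ and a cyclic sequence $I$ of at least two distinct indices. It is computed from a diagram.

\begin{theorem}\label{stringthm}
Two $n$-string links are self $\Delta$-equivalent if and only if they have the same Milnor invariants $\mu(I)$ with $r(I)\le2$ and the same invariants $\tau(I)$. Each class has exactly one standard form in the sense of Definition \ref{standard}, and this form can be computed from the invariants.
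\end{theorem}

To state the result for links, let $G$ be the group of self $\Delta$-equivalence classes of $n$-string links. For $1\le i\le n$, let $F_i$ be the free group on the meridians $x_j$ $(j\ne i)$. Let $R_i$ be the ring of integer polynomials in non-commuting variables $X_j$ $(j\ne i)$, modulo the monomials in which some variable occurs at least three times. We map $\Z F_i$ onto $R_i$ by the Magnus expansion $x_j\mapsto1+X_j$. Both rings have an anti-involution $a\mapsto\bar a$ with $\bar x_j=x_j^{-1}$.

For $h\in F_i$, let $\beta_i(h)$ be the pure braid in which the $i$-th strand travels along $h$. For $g\in F_i$, let $c_i(g)$ be the trivial string link with one positive clasp of the $i$-th strand with itself, led along $g$. We shall see that $c_i$ extends to a homomorphism from the additive group $R_i$ to $G$, and that each $\sigma\in G$ can be written as
\begin{equation}\label{chart}
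\sigma=c_i(a)\,\beta_i(h)\,\sigma^{(i)}\qquad(a\in R_i,\ h\in F_i).
\end{equation}
Here $\sigma^{(i)}$ is obtained from $\sigma$ by replacing the $i$-th strand with an unknotted strand in front of all the others.

\begin{theorem}\label{mainthm}
Closure induces a bijection from $G$ modulo the relations in Table \ref{table} to the set of self $\Delta$-equivalence classes of $n$-component links.
\end{theorem}

\begin{table}[htb]
\caption{The relations in Theorem \ref{mainthm}.}\label{table}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}\hline
 & $a$ becomes & $h$ becomes\\ \hline
$\chi_{i,w}$ & $a+w-h\bar w$ & $h$\\ \hline
$\psi_{ij}$ & $d_j\bigl(a+h\,d_j^{-1}\,\overline{h_{>j}}\bigr)d_j^{-1}$ & $d_jhd_j^{-1}$\\ \hline
\end{tabular}
\end{table}

The relations act on \eqref{chart} and leave $\sigma^{(i)}$ unchanged. In the table, $i$ and $j$ are any distinct indices, and $w$ runs over the finitely many monomials of $R_i$, including $1$. The element $d_j$ is $x_jx_{j-1}\cdots x_1$ with $x_i$ omitted. The element $h_{>j}\in R_i$ is the sum of the terms of the expansion of $h$ whose last variable has index greater than $j$.

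\begin{theorem}\label{algthm}
There is an algorithm which computes from a diagram of an $n$-component link $L$ a tuple of integers $\nu(L)$, of length depending only on $n$, such that $L$ and $L'$ are self $\Delta$-equivalent if and only if $\nu(L)=\nu(L')$.
\end{theorem}

As in the link-homotopy classification \cite{HL}, the general answer is algorithmic, and we do not claim a closed formula for $\nu$. Proposition \ref{three} gives closed formulas for a family of 3-component links.

Section \ref{clasp} constructs the standard forms. Section \ref{main} introduces $\tau$ and proves Theorems \ref{stringthm} and \ref{mainthm}. Section \ref{classif} contains the explicit classifications and the proof of Theorem \ref{algthm}.

\section{Claspers and standard forms}\label{clasp}

String links lie in $B=D\times[0,1]$, where $D$ is a square with marked points $p_1,\dots,p_n$ from left to right. Strands are oriented upwards, $\sigma\sigma'$ is $\sigma$ with $\sigma'$ placed on top, and $\one$ is the trivial string link. Let $\gamma_i\subset\partial B$ be the arc which goes from $p_i\times0$ straight to the front face, up that face, and straight to $p_i\times1$. The closure is $\hat\sigma=\sigma\cup\bigcup_i\gamma_i$. Loops are based at the front face and composed from left to right, and $[x,y]=xyx^{-1}y^{-1}$. The meridian $x_j$ passes behind the bottom of the $j$-th strand from right to left.

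A \textit{$C_k$-tree} for a tangle is a simple tree clasper with $k+1$ leaves \cite{Ha}. It is an embedded disk made of leaves, trivalent nodes and edges, which meets the tangle in one point of each leaf. Surgery along $C_k$-trees generates \textit{$C_k$-equivalence}, and the result of surgery on $\sigma$ along $T$ is denoted by $\sigma_T$. The cases $k=1,2$ are the crossing change and the $\Delta$-move. A tree is \textit{linear} if all its nodes lie on the path between two chosen leaves, its \textit{ends}. We use the following known results.

\begin{lemma}[{\cite[Sections 3--5]{Ha}; see also \cite{MY} and \cite[Section 2]{Y1}}]\label{calculus}\
\begin{enumerate}
\item $C_k$-equivalent tangles are related by surgery along a disjoint union of $C_k$-trees, and $C_{k+1}$-equivalence implies $C_k$-equivalence. String links modulo $C_k$-equivalence form a group. In it, the commutator of a $C_p$-trivial element and a $C_q$-trivial element is $C_{p+q}$-trivial.
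\item For a tangle in a compact oriented 3-manifold, the $C_{k+1}$-equivalence class obtained by surgery along disjoint $C_k$-trees depends only on the homotopy classes of the individual trees. Here edges may cross anything, full twists are ignored, and a leaf may slide along the tangle but not past a leaf of the same tree. Two trees which differ by a half-twist cancel.
\item Let $T_1$ and $T_2$ be a $C_p$-tree and a $C_q$-tree which are disjoint. Up to $C_{p+q+1}$-equivalence, a crossing change between their edges has no effect, and an exchange of adjacent leaves of $T_1$ and $T_2$ amounts to surgery along an additional $C_{p+q}$-tree. This tree, the \emph{fusion}, is made from parallel copies of $T_1$ and $T_2$ by a fixed local replacement of the two leaves with a node and a single leaf.
\item The IHX relation holds for $C_k$-trees up to $C_{k+1}$-equivalence. Hence a tree can be replaced by linear trees with the same leaves and with two prescribed leaves as ends.
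\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite{FY1}, \cite[Section 2]{Y1}}]\label{vanish}
Surgery along a tree with at least three leaves on one component is realized by self $\Delta$-moves.
\end{lemma}

Lemma \ref{vanish} applies to every $C_{2n}$-tree for an $n$-string link, so $G$ is a group. Let $G^k$ be the subgroup represented by $C_k$-trivial string links. Then
$$G^1=G,\qquad G^{2n}=1,\qquad [G^p,G^q]\subset G^{p+q}.$$
We write $V_k=G^k/G^{k+1}$ additively. It is central in $G/G^{k+1}$.

Since $B$ is simply connected, Lemma \ref{calculus} (2) lets us move $C_k$-trees into separate layers below a string link. Thus surgery along a $C_k$-tree $T$ multiplies the class of any string link in $G/G^{k+1}$ by an element $[T]\in V_k$, and these elements generate $V_k$. The element $[T]$ depends only on the \textit{type} of $T$. This consists of the abstract decomposed disk, the strand through each leaf with its direction, and the order of the leaves on each strand. Reversing a direction, or the cyclic order at a node, is done by half-twists and only changes the sign of $[T]$.

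We call a string link an \textit{$i$-arc} if all its strands other than the $i$-th are vertical. The exterior $H_i$ of these vertical strands has fundamental group $F_i$.

Consider a self-crossing change on the $i$-th strand of a string link, with double point at parameters $s<t$. Its \textit{sign} is $+1$ if the crossing becomes positive, and $-1$ otherwise. Its \textit{loop} follows the strand from the initial point to $t$, and then follows it backwards from $s$ to the initial point. We regard the loop as an element of the fundamental group of the complement of the other strands. The \textit{total} of a sequence of such changes is the signed sum of their loops in the group ring. This is the usual bookkeeping for Kirk-type invariants; compare \cite{KL,Me}.

\begin{lemma}\label{clasps}
There is a homomorphism $c_i\colon\Z F_i\to G$ such that self-crossing changes with total $a$ on the $i$-th strand of an $i$-arc $\kappa$ produce $c_i(a)\kappa$. It satisfies $c_i(1)=\one$ and
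\begin{equation}\label{conj}
\beta_i(h)\,c_i(a)\,\beta_i(h)^{-1}=c_i(hah^{-1}).
\end{equation}
Every element of $G$ has the form \eqref{chart}.
\end{lemma}

\begin{proof}
A sequence of such changes is a surgery along $C_1$-trees for an arc in $H_i$. The homotopy class of each tree is determined by its loop and sign, and a half-twist reverses the sign. By Lemma \ref{calculus} (2) in $H_i$, the class of the result in $G$ depends only on $\kappa$ and the total $a$. Define $c_i(a)$ to be this class for $\kappa=\one$.

The product $c_i(a)\kappa$ is obtained from $\kappa$ by changes with total $a$. This proves the first assertion, including additivity. Changing the crossing of a curl shows $c_i(1)=\one$. The product $\beta_i(h)c_i(a)$ is obtained from $\beta_i(h)$ by changes with total $hah^{-1}$, which gives \eqref{conj}.

The map $\sigma\mapsto\sigma^{(i)}$ is an idempotent endomorphism of $G$. So the strands of $\sigma(\sigma^{(i)})^{-1}$ other than the $i$-th can be made vertical by isotopies and self $\Delta$-moves. By general position, the corresponding trees miss the $i$-th strand. We obtain an $i$-arc, and its $i$-th strand is homotopic in $H_i$ to that of some $\beta_i(h)$.
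\end{proof}

\begin{lemma}\label{linear}
Let $T$ be a linear $C_{m+1}$-tree for $\one$ with both ends on the $i$-th strand. Suppose that its other leaves, read from the upper end to the lower end, lie on the strands $j_1,\dots,j_m\ne i$. Then
$$\one_T=c_i(a),\qquad a=\pm(y_1-1)\cdots(y_m-1)g,$$
where $g\in F_i$ and $y_r$ is a conjugate of $x_{j_r}^{\pm1}$. Every choice of $g$ and of the $y_r$ occurs. If $T'$ is obtained by sliding the two ends past each other, then $\one_{T'}=c_i(\bar a)$.
\end{lemma}

\begin{proof}
A regular neighborhood $N$ of $T$ meets $\one$ in arcs $A,A_1,\dots,A_m,A_0$, where $A$ and $A_0$ pass through the upper and lower ends. We use the standard description of the surgery as a band sum with a Milnor link, or with the boundary of a capped grope \cite{Ha,CT}. It replaces $A$ by an arc $A'\subset N$ and fixes the other arcs. For a suitable free basis of meridians $y_0,\dots,y_m$ of $A_0,\dots,A_m$, we have
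$$A'A^{-1}=[y_1,[y_2,\dots,[y_m,y_0]\dots]].$$
Moreover, $A$ is isotopic to $A'$ in $N\setminus(A_1\cup\dots\cup A_m)$.

A generic such isotopy crosses $A_0$ finitely many times. The $p$-th crossing, of sign $\varepsilon_p$, multiplies the class of the moving arc on the left by a conjugate $u_py_0^{\pm\varepsilon_p}u_p^{-1}$, where $\pm$ does not depend on $p$. Its loop is the image of $u_p$ in $F_i$ times an element $g$ which does not depend on $p$. The abelianization of the normal closure of $y_0$ is a free module of rank one over the group ring of $\langle y_1,\dots,y_m\rangle$. Computing $A'A^{-1}$ in this module gives
$$\sum_p\varepsilon_pu_p=\pm(y_1-1)\cdots(y_m-1).$$
Now Lemma \ref{clasps} gives the formula.

Rerouting and half-twisting the edges at the leaves realizes all $y_r$ and $g$. For $T'$ we use the same isotopy in $N$. The signs are unchanged, while the two parameters of each double point are interchanged. So each loop is inverted.
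\end{proof}

The products $(y_1-1)(y_2-1)(y_3-1)g$, with $y_1,y_2,y_3$ conjugate to one generator, span an ideal of $\Z F_i$. The quotient is $R_i$, since $X_j\mapsto x_j-1$ defines an inverse of the Magnus expansion. By Lemmas \ref{linear} and \ref{vanish}, the map $c_i$ therefore factors through $R_i$.

Write $|w|$ for the length of a monomial $w$, and $w^*$ for its reverse. Lemma \ref{linear} also shows that $c_i(w)\in G^{|w|+1}$. Hence, for the tree in that lemma,
\begin{equation}\label{lead}
[T]=\pm c_i(X_{j_1}\cdots X_{j_m})\quad\text{in }V_{m+1}.
\end{equation}
Let $J_i\subset R_i$ be the ideal spanned by the monomials with a repeated variable. Since $\bar X_j=-X_j+X_j^2$, the involution preserves $J_i$, and $\bar w$ is $(-1)^{|w|}w^*$ plus longer monomials.

The next lemma is a form of the $\mathrm{STU}^2$ relation \cite{Co}.

\begin{lemma}\label{reverse}
If $w\in J_i$ is a monomial of length $m$, then $c_i(w)=(-1)^mc_i(w^*)$ in $V_{m+1}$.
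\end{lemma}

\begin{proof}
Write $w=uX_jv$, where $X_j$ also occurs in $u$ or $v$. Take a linear tree $T_1$ running from the $i$-th strand to the $j$-th, whose inner leaves spell $u$. Take a disjoint linear tree $T_2$ running from the $j$-th strand to a lower point of the $i$-th, whose inner leaves spell $v$. Arrange that the two ends on the $j$-th strand are adjacent.

Exchange the ends on the $j$-th strand, then those on the $i$-th strand, then undo the first exchange, and finally undo the second. We return to the original position. By Lemma \ref{calculus} (3), the four contributions add up to zero in $V_{m+1}$. The second and fourth fusions have three leaves on the $j$-th strand, so they vanish. The first and third give $[T]-[T']=0$, where $T$ and $T'$ are as in Lemma \ref{linear} and $T$ spells $w$. Thus $c_i(a)=c_i(\bar a)$ in $V_{m+1}$ for an element $a$ with leading term $\pm w$.
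\end{proof}

Fix $i$, and let $U_k\subset V_k$ be generated by the $c_i(w)$, where $w$ is a monomial of length $k-1$ in $X_1,\dots,X_{i-1}$. A tree $T$ with exactly one leaf on the $i$-th strand is rooted at that leaf. Its shape then defines an iterated commutator $h_T$ of generators of $F_i$.

\begin{lemma}\label{generate}
Let $T$ be a $C_k$-tree with all leaves on the strands $1,\dots,i$. If at least two leaves lie on the $i$-th strand, then $[T]\in U_k$. If exactly one does, then $[T]\in\pm\beta_i(h_T)+U_k$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{calculus} (4), Lemma \ref{vanish} and \eqref{lead}. The second is clear for $k=1$, and we proceed by induction.

Let $T_1$ and $T_2$ be the two branches of $T$ at the node next to the root, each given its own root on the $i$-th strand. Start with $\one_{T_1}\one_{T_2}$ and move $T_1$ upwards through $T_2$. Leaves on different strands can be moved independently. So we can exchange the two roots exactly once, at a moment when the other leaves are ordered as in $T$. This exchange contributes $\pm[T]$. Every other fusion has two leaves on the $i$-th strand. Hence the commutator of $\one_{T_1}$ and $\one_{T_2}$ lies in $\pm[T]+U_k$.

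On the other hand, the commutator induces bilinear maps $V_p\times V_q\to V_{p+q}$. Elements of the image of $c_i$ commute, and $[\beta_i(h),c_i(w)]=c_i(hwh^{-1}-w)$ by \eqref{conj}. If $h$ is a commutator of weight $p$ and $|w|=q-1$, then $hwh^{-1}-w$ has no terms of length less than $p+q-1$. By the induction hypothesis, the same commutator therefore lies in $\pm\beta_i([h_{T_1},h_{T_2}])+U_k$.
\end{proof}

\begin{definition}\label{standard}
For $2\le i\le n$, fix the following finite sets.
\begin{itemize}
\item $\mathcal B_i$ is the ordered set of basic commutators in $x_1,\dots,x_{i-1}$ in which no generator occurs more than twice. The \textit{degree} of such a commutator is its weight.
\item $\mathcal W_i$ is a set of nonzero, nonconstant monomials of $R_i$ in $X_1,\dots,X_{i-1}$. It contains all those without a repeated variable, and one member of each set $\{w,w^*\}$ with a repeated variable. The \textit{degree} of $w$ is $|w|+1$. We call $w$ \textit{special} if $w=uX_ju^*$ with $u\ne1$.
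\end{itemize}
A \textit{standard form} is a product $\kappa_n\kappa_{n-1}\cdots\kappa_2$, where
$$\kappa_i=c_i\Bigl(\sum_{w\in\mathcal W_i}t_{i,w}\,w\Bigr)\,\beta_i\Bigl(\prod_{b\in\mathcal B_i}b^{\,e_{i,b}}\Bigr).$$
Its \textit{exponents} $t_{i,w}$ and $e_{i,b}$ are integers, with $t_{i,w}\in\{0,1\}$ when $w$ is special.
\end{definition}

For $n=2$ there are three integer exponents. For $n=3$ there are 21 integer exponents and two exponents in $\{0,1\}$.

\begin{proposition}\label{exist}
Every element of $G$ has a standard form. Every element of $G^k$ has one whose exponents of degree less than $k$ vanish.
\end{proposition}

\begin{proof}
Apply Lemma \ref{generate} to each $C_k$-tree, with $i$ the largest index of a strand that it meets. It follows that $V_k$ is generated by the $c_i(w)$ with $|w|=k-1$ and the $\beta_i(b)$ with $b$ a basic commutator of weight $k$, where $w$ and $b$ involve only indices less than $i$. If a generator occurs at least three times in $b$, then $b=h_T$ for a tree with $[T]=0$. So $\beta_i(b)\in U_k$, and it can be discarded. By Lemma \ref{reverse}, the monomials in $\mathcal W_i$ suffice, and $2c_i(w)=0$ in $V_k$ if $w$ is special.

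Since $V_k$ is central in $G/G^{k+1}$, we can now choose the exponents of degree $1,2,\dots$ in turn, so that the product is correct modulo $G^2,G^3,\dots$. The process ends because $G^{2n}=1$.
\end{proof}

\section{Proofs of Theorems \ref{stringthm} and \ref{mainthm}}\label{main}

\subsection{String links}

For a string link $\sigma$, the bottom meridians identify each nilpotent quotient of $\pi_1(B\setminus\sigma)$ with that of a free group \cite{St}. So $x_j\mapsto1+X_j$ extends to a Magnus expansion of $\pi_1(B\setminus\sigma)$. Let $\ell_i(\sigma)$ be the expansion of the $i$-th preferred longitude, modulo the monomials which contain $X_i$ at least twice or some variable at least three times. Its coefficients are the $\mu_\sigma(I)$ with $r(I)\le2$ and last index $i$. It is a self $\Delta$-equivalence invariant \cite{FY1,Y2}.

Take a diagram of $\sigma$ and cut it into \textit{edges} at all overpasses and underpasses. At a crossing of sign $\varepsilon$, let $u$ and $v$ be the incoming under- and over-edges, and $u'$ and $v'$ the outgoing ones. The Wirtinger relations are
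\begin{equation}\label{wirt}
u'=v^{-\varepsilon}uv^{\varepsilon},\qquad v'=v.
\end{equation}
The \textit{color} of an edge is the expansion of its meridian. By induction on the degree, the colors are the unique solution of \eqref{wirt} with the values $1+X_j$ on the bottom edges.

Let $S$ be $\mathbb Q\langle X_1,\dots,X_n\rangle$ modulo the monomials with a repeated variable. For $s\in S$, let $\langle s\rangle$ be its class modulo the linear span of $1$, the $X_j$ and all $s_1s_2-s_2s_1$. This quotient has a basis $\langle X_I\rangle$ indexed by the cyclic sequences $I$ of at least two distinct indices.

\begin{definition}\label{tau}
Let $W$ be the square matrix over $S$, indexed by the edges, whose entries are the Fox derivatives of the right-hand sides of \eqref{wirt} evaluated at the colors. Its only nonzero entries are
$$W_{v'v}=1,\qquad W_{u'u}=v^{-\varepsilon},\qquad
W_{u'v}=\begin{cases}(u'-1)v^{-1}&(\varepsilon=1),\\ 1-u'&(\varepsilon=-1).\end{cases}$$
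Put
$$\tau(\sigma)=-\langle\tr\log(1-W)\rangle=\sum_{k\ge1}\frac1k\langle\tr W^k\rangle=\sum_I\tau_\sigma(I)\langle X_I\rangle.$$
\end{definition}

\begin{remark}
This is a truncated non-commutative version of the torsion of string links of Kirk, Livingston and Wang \cite{KLW}. For homology cylinders, Nozaki, Sato and Suzuki \cite{NSS} showed that a torsion of this kind detects claspers with one loop. We prove directly the properties that we need.
\end{remark}

\begin{lemma}\label{skein}
The $\tau_\sigma(I)$ are integers and are self $\Delta$-equivalence invariants. If $\sigma_+$ is obtained from $\sigma_-$ by a positive self-crossing change on the $i$-th strand whose loop has expansion $g\in R_i$, then
\begin{align}
\tau(\sigma_+)&=\tau(\sigma_-)+\langle X_ig^{-1}\rangle,\label{sk1}\\
\ell_i(\sigma_+)&=(1+gX_ig^{-1}+g^{-1}X_ig-2X_i)\,\ell_i(\sigma_-).\label{sk2}
\end{align}
\end{lemma}

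\begin{proof}
\textit{Isotopy invariance.} Consider the matrices over $S$ whose $(e,f)$-entry has zero constant term unless $f$ precedes $e$ on the same strand. They form a nilpotent algebra $\mathfrak n$ containing $W$, so the series is finite. By the Baker--Campbell--Hausdorff formula, $\langle\tr\log(\cdot)\rangle$ is a homomorphism on $1+\mathfrak n$. Split the edges into two sets $E$ and $O$. Block Gaussian elimination gives
$$-\tau=\langle\tr\log(1-W_{EE})\rangle+\langle\tr\log(1-W')\rangle,$$
where $W'=W_{OO}+W_{OE}(1-W_{EE})^{-1}W_{EO}$. In particular, we may subdivide an edge, with the relation $e'=e$, without changing $\tau$.

For a Reidemeister move, subdivide at the boundary of its disk and let $E$ be the set of edges inside. In the second and third moves, each of these edges depends only on earlier edges of its own arc and on edges of higher arcs. So $W_{EE}$ is strictly triangular and contributes nothing. By the chain rule, the new entries of $W'$ are the Fox derivatives of the outgoing edges, written as words in the incoming edges. These elements of the free group are the same before and after the move. The same argument applies to a curl whose overpass comes first.

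If the underpass of the curl comes first, let $e$ be its middle edge and $m$ the common color of its edges. The only nonzero diagonal entry of the triangular matrix $W_{EE}$ is $W_{ee}=1-m^{-\varepsilon}$. It contributes $-\varepsilon\langle\log m\rangle=0$. The new entry of $W'$ is $(1-W_{ee})^{-1}m^{-\varepsilon}=1$, as for an arc without a curl.

\textit{Formula \eqref{sk1}.} The trace of $W^k$ is a sum of weights of closed walks on the set of edges. A step either goes backwards along a strand, or is a \textit{jump} from $u'$ to $v$. A jump from the $j$-th strand has weight in the ideal $(X_j)$, whose square is zero. A closed walk must jump from each strand that it visits, so a walk of nonzero weight does so exactly once. Such a walk has no cyclic symmetry. Hence $\tau$ is the sum of the weights of closed walks up to rotation, and its coefficients are integers.

Modulo $(X_i)^2$, all colors on the $i$-th strand commute. So $\sigma_+$ and $\sigma_-$ have the same colors. Let $P_t$ be the ordered product of the factors $v^\varepsilon$ at the underpasses of the $i$-th strand before the parameter $t$. The color at $t$ is $P_t^{-1}x_iP_t$. If $s<t$ are the parameters of the changed crossing, then $g\equiv P_tP_s^{-1}$ modulo $(X_i)$.

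The weight of a closed walk which visits the $i$-th strand has a factor in $(X_i)$, so we may put $X_i=0$ in its other factors. Thus the walks which do not jump at the changed crossing have equal weights for $\sigma_+$ and $\sigma_-$. A walk of nonzero weight which jumps there has no other jump. It exists only when the underpass is at $s$, and then it jumps to $t$ and goes backwards to $s$. If $\varepsilon$ is the sign of the crossing, its contribution is
$$\varepsilon\langle P_s^{-1}X_iP_s\cdot P_t^{-1}P_s\rangle=\varepsilon\langle X_ig^{-1}\rangle.$$
Exactly one of $\sigma_\pm$ has its underpass at $s$, and \eqref{sk1} follows.

A self $\Delta$-move consists of a self-crossing change, a third Reidemeister move and the opposite crossing change, all in a ball missing the other strands. The two changes have the same loop. So $\tau$ is invariant by \eqref{sk1}.

\textit{Formula \eqref{sk2}.} The longitude is the product of all factors $v^\varepsilon$ along the strand, multiplied on the left by $x_i^{-\omega}$, where $\omega$ is the writhe of the strand. Move the factor of the changed crossing to the left and combine it with its share of $x_i^{-\omega}$. It becomes $1+\varepsilon(gX_ig^{-1}-X_i)$ if the underpass is at $t$, and $1+\varepsilon(g^{-1}X_ig-X_i)$ if it is at $s$. The remaining product is the same for $\sigma_+$ and $\sigma_-$. This gives \eqref{sk2}.
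\end{proof}

\begin{proof}[Proof of Theorem \ref{stringthm}]
By Proposition \ref{exist} and Lemma \ref{skein}, it is enough to recover the exponents of a standard form from its invariants. We use induction on $n$, the case $n=1$ being trivial. Write the form as $\sigma=c_n(a)\beta_n(h)\theta$, where $\theta=\kappa_{n-1}\cdots\kappa_2$. Putting $X_n=0$ gives the invariants of the first $n-1$ strands, so the exponents of $\theta$ are determined.

Putting $X_n=0$ in $\ell_n(\sigma)$ gives the expansion of $h$ in $R_n$. The leading terms of the elements $b-1$, $b\in\mathcal B_n$, are linearly independent Lie polynomials, and all their monomials survive in $R_n$. So the exponents $e_{n,b}$ are determined, weight by weight.

We now know the invariants of $\sigma_0=\beta_n(h)\theta$. By \eqref{sk1},
$$\tau(\sigma)-\tau(\sigma_0)=\langle X_n\bar a\rangle.$$
Since $a$ has no constant term, this determines $a$ modulo $J_n$. By \eqref{sk2}, the terms of $\ell_n(\sigma)\ell_n(\sigma_0)^{-1}$ which end in $X_n$ add up to $(a+\bar a)X_n$. So $a+\bar a$ is determined as well.

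Let $z=\sum_{w\in\mathcal W_n}z_ww$ be the difference of two possible values of $a$. Then $z\in J_n$, $z+\bar z=0$, and $z_w\in\{0,\pm1\}$ for special $w$. Suppose that $z\ne0$, and let $z_{(m)}$ be its homogeneous part of least length $m$. Then $z_{(m)}+(-1)^mz_{(m)}^*=0$. By the choice of $\mathcal W_n$, this forces $m$ to be odd and all monomials of $z_{(m)}$ to be special.

Let $w=uX_ju^*$ be one of them. Since $w\ne0$ in $R_n$, the monomial $uX_j$ has no repeated variable. So $w^+=uX_j^2u^*$ is nonzero in $R_n$, and its only pair of equal adjacent letters is the middle one. We compute the coefficient of $w^+$ in $z+\bar z$ from $\bar X_l=-X_l+X_l^2$. The terms of length $m+1$ give $2z_{w^+}$. Among the terms of length $m$, only $w$ contributes, and it gives $z_w$. Thus $2z_{w^+}+z_w=0$, which contradicts $z_w=\pm1$. Hence $a$ is determined.

Each step solves a finite system of linear equations, so the standard form is computable.
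\end{proof}

The parity argument is an algebraic version of the detection of symmetric trees by Milnor invariants of the next length, which appears in \cite{Y1,CST}.

\begin{corollary}\label{cor}
Self-crossing changes on the $n$-th strand of any string link $\sigma$, whose total has expansion $a\in R_n$, produce $c_n(a)\sigma$. Moreover, $c_n(b-\bar b)=\one$ for $b\in J_n$.
\end{corollary}

\begin{proof}
The proof above shows that $\sigma\in G$ is determined by $\sigma^{(n)}$, $\ell_n(\sigma)$ and $\tau(\sigma)$. Every loop has the same expansion in $R_n$ as some element of $F_n$. So both assertions follow from \eqref{sk1} and \eqref{sk2}.
\end{proof}

\begin{example}
Invariants $\tau(I)$ of every length are needed. Reflection in a horizontal plane, with reversal of orientations, turns $c_n(g)$ into $c_n(-g^{-1})$. So $c_n(b-\bar b)$ is represented by a slice string link for every $b$, and its Milnor invariants vanish. For $b=X_1\cdots X_{n-1}$, its proper sub-string links are also self $\Delta$-equivalent to trivial ones. However, $\tau=\langle X_n(\bar b-b)\rangle\ne0$.
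\end{example}

\subsection{Links}

The $i$-th strand of a string link can be written as a band sum of a push-in of $\gamma_i$ and a knot $K$, where $K$ and the band are disjoint from the other strands. The end of the band at $\gamma_i$ is its \textit{foot}. A \textit{band change} replaces the band by another one, keeping $K$ and the other strands fixed. It does not change the closure.

Let $D'\subset\partial B$ be a disk neighborhood of $(D\times0)\cup\bigcup_i\gamma_i$. As in \cite{HL}, a $2n$-string link in a collar $D'\times[0,1]$ acts on $n$-string links by being attached to $B$. By Lemma \ref{vanish}, this gives an action on the set $G$ of the group $\mathcal S$ of $2n$-string links modulo $C_{2n}$-equivalence. By Lemma \ref{calculus} (1), $\mathcal S$ is nilpotent of class less than $2n$.

\begin{definition}\label{moves}
We define two kinds of elements of $\mathcal S$.

The move $\psi_{ij}$ is the pure braid traced by the endpoints when $\gamma_i$ shrinks to a short segment near $p_i\times0$, travels around a loop in $D\times0$, and expands again. The loop is chosen so that the $i$-th band is prolonged at its foot by a path representing $d_j$. The number of full twists in the new part of the band is fixed in the next proof.

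For $g\in F_i$, the move $\chi_{i,g}$ pushes a finger out of the initial part of the $i$-th strand, leads it along $g$ near $D\times0$, and passes its tip across the foot of the band. The direction is chosen so that the crossing change with the initial edge of the band is positive.
\end{definition}

Both moves are band changes up to isotopy. They take place near $(D\times0)\cup\gamma_i$. So they commute with right multiplication by any $\theta$ with $\theta=\theta^{(i)}$, which can be performed in a box near the top of $B$, behind $\gamma_i$.

\begin{lemma}\label{formulas}
The moves $\psi_{ij}$ and $\chi_{i,g}$ act on \eqref{chart} as in Table \ref{table}, with $g$ in place of $w$.
\end{lemma}

\begin{proof}
By the preceding remark, we may consider an $i$-arc $c_i(a)\beta_i(h)$. The move $\chi_{i,g}$ consists of two self-crossing changes of opposite signs, with loops $g$ and $hg^{-1}$. So Lemma \ref{clasps} gives the first row.

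The move $\psi_{ij}$ conjugates the loop of every self-crossing change by $d=d_j$. Hence it sends $c_i(a)\beta_i(h)$ to $c_i(dad^{-1})\psi_{ij}(\beta_i(h))$, and we may assume $a=0$.

Look at $H_i$ from above. Represent $d$ by an arc $\alpha\subset D$ which starts on the front edge, runs straight to the back just to the right of $p_j$, and then follows the back and left edges to the front left corner. Draw $h$ as a product of lassos based at this corner, with tails in front of the marked points. We choose the twisting so that the new part of the band is a thin vertical strip over $\alpha$ at the bottom of $B$, whose lower edge is traversed first. Raising its upper edge to the top of $B$ gives $\beta_i(dhd^{-1})$. In this process the strand crosses itself wherever $h$ crosses $\alpha$.

There are two such points for each occurrence $h=ux_k^{\pm1}v$ of a letter with $k>j$. At the first, $h$ runs to the right and the crossing in $\psi_{ij}(\beta_i(h))$ is negative. Its loop is $dhd^{-1}(du)^{-1}$. At the second, $h$ runs to the left and the crossing is positive. Its loop is $dhd^{-1}(dux_k^{\pm1})^{-1}$. Summing over these occurrences, we have
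$$\sum(ux_k^{\pm1}-u)=\sum_{k>j}\frac{\partial h}{\partial x_k}(x_k-1)=h_{>j}.$$
So $\psi_{ij}(\beta_i(h))$ is obtained from $\beta_i(dhd^{-1})$ by changes with total $dhd^{-1}\,\overline{h_{>j}}\,d^{-1}$. This is the second row.
\end{proof}

The first row of the table is additive in $w$. So the $\chi_{i,w}$ for monomials $w$ and the $\chi_{i,g}$ for $g\in F_i$ generate the same group of permutations of $G$. In particular, the relations in Table \ref{table} are well-defined permutations which preserve the class of the closure. Let $\Gamma$ be the group that they generate. It is a quotient of a subgroup of $\mathcal S$.

\begin{lemma}\label{band}
String links related by a band change lie in the same $\Gamma$-orbit.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\sigma'$ be given by bands $b$ and $b'$ from $\gamma_i$ to a knot $K$. Multiply both on the right by $(\sigma^{(i)})^{-1}$. Then make the other strands vertical by isotopies and self $\Delta$-moves. By general position, the trees for these moves miss $K$ and the two thin bands. Since $\psi_{ij}$ and $\chi_{i,g}$ commute with this multiplication, we may assume that $\sigma$ and $\sigma'$ are $i$-arcs.

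Slide the bands so that they have the same ends. The $d_j$ generate $F_i$. So, after applying moves $\psi_{ij}^{\pm1}$, the cores of $b$ and $b'$ are homotopic in $H_i$ relative to their ends. Then $b$ is turned into $b'$ by isotopies, passages across $K$, passages across itself, and full twists. Let $h\in F_i$ be the class of the $i$-th strand.

Suppose that the band passes across an arc of the strand which lies, in the order along the strand, between its two edges. This gives two self-crossing changes of opposite signs. If $g$ is the loop of the change with the earlier edge, the other loop is $hg^{-1}$, because the rest of the strand after the later edge retraces the band. By Lemma \ref{clasps}, the effect is that of $\chi_{i,g}^{\pm1}$.

A passage across $K$ is of this kind. A passage of the band across itself is two such passages, made by the part of the band nearer to the foot. A full twist is one self-crossing change with loop $h$. Since $c_i(1)=\one$, its effect is that of $\chi_{i,1}^{\pm1}$.
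\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The closure map is well defined on $G/\Gamma$. It is surjective because every link is the closure of a string link.

Suppose that $\hat\sigma$ and $\hat\sigma'$ are self $\Delta$-equivalent. Write $\sigma$ as a band sum of the arcs $\gamma_i$ with a copy $L$ of $\hat\sigma$ in the interior of $B$, along disjoint bands $b_1,\dots,b_n$. Write $\sigma'$ in the same way, using $L'$ and $b'_1,\dots,b'_n$. We can turn $L$ into $L'$ by isotopies of $B$ fixing the boundary and by self $\Delta$-moves away from the bands $b_i$. This does not change the class of $\sigma$ in $G$, so we may assume $L=L'$.

By general position, we may also assume $b_i\cap b'_j=\emptyset$ for $i\ne j$. Replacing $b_i$ by $b'_i$ for $i=1,\dots,n$ in turn is then a sequence of band changes. By Lemma \ref{band}, $\sigma$ and $\sigma'$ lie in the same orbit.
\end{proof}

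\section{Classification and algorithm}\label{classif}

\subsection{Invariants}

By Hoste's formula \cite{Ho}, the coefficient $\nabla_{n-1}$ of an $n$-component link is a sum over the spanning trees on the set of components. Each tree contributes the product of the linking numbers along its edges. Together with the skein relation, this gives the following known rule. Suppose that smoothing a self-crossing splits a component into $K'$ and $K''$. Then the positive change of this crossing adds to $\delta$ the sum over those spanning trees of the smoothed link which do not contain the edge $K'K''$. In particular, $\delta$ is a self $\Delta$-equivalence invariant.

\begin{example}
We recover Theorem \ref{NO} from the table. For $n=2$, the standard form is $c_2(t_1X_1+t_2X_1^2)\beta_2(x_1^e)$, where $e$ is the linking number. A positive change with loop $x_1^k$ adds $\bigl(k,\binom k2\bigr)$ to $(t_1,t_2)$ and $k(e-k)$ to $\delta$. So $\delta$ equals $(e-1)t_1-2t_2$ plus a function of $e$. The move $\chi_{2,x_1^k}$ adds $(2k-e)\bigl(1,\frac{e-1}2\bigr)$ to $(t_1,t_2)$. These vectors generate the kernel of $(e-1)t_1-2t_2$ in $\Z^2$, so $e$ and $\delta$ are complete.
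\end{example}

For a 3-component link $L$, let $L_{ij}$ be the sublink formed by the $i$-th and $j$-th components.

\begin{proposition}\label{three}
The 3-component links whose pairwise linking numbers are all $\pm1$ are classified up to self $\Delta$-equivalence by the three linking numbers and the four integers
$$\delta(L_{12}),\quad\delta(L_{13}),\quad\delta(L_{23}),\quad\delta(L).$$
\end{proposition}

\begin{proof}
Let $L$ and $L'$ have the same invariants. By Theorem \ref{NO}, we may assume $L_{12}=L'_{12}$. Write $L=\hat\sigma$ and $L'=\hat\sigma'$, where $\sigma$ and $\sigma'$ have the same first two strands. Let $\pi$ be the fundamental group of the complement of these strands, and let $N$ be the kernel of the surjection $\pi\to\pi_1(S^3\setminus L_{12})$.

The image $\Pi$ of $\pi$ in $R_3$ is a nilpotent group generated by $x_1$ and $x_2$. The group $N$ contains the commutator of $x_1$ with the first longitude, and this longitude is homologous to $x_2^{\pm1}$. So the quotient of $\Pi$ by the image of $N$ has equal second and third lower central subgroups, and is abelian. Thus the image of $N$ contains $[\Pi,\Pi]$.

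The third strands of $\sigma$ and $\sigma'$ have the same linking numbers. So we can insert a loop from $N$ into the third strand of $\sigma$ to obtain a string link $\sigma''$ whose third strand has the same class in $\Pi$ as that of $\sigma'$. The closure of $\sigma''$ differs from $L$ by a homotopy of the third component in $S^3\setminus L_{12}$. By the proof of Theorem \ref{stringthm}, $\sigma'\in c_3(R_3)\sigma''$. Hence $L'$ is equivalent to a link obtained from $L$ by self-crossing changes of the third component. We may perform these inside $B$. By Corollary \ref{cor}, $L'$ is equivalent to the closure $L(a)$ of $c_3(a)\sigma$ for some $a\in R_3$.

Let $Z$ be the group of all $z\in R_3$ such that $L(a'+z)$ is equivalent to $L(a')$ for every $a'$. Let $h\in\Pi$ be the class of the third strand of $\sigma$. Then $Z$ contains the following elements:
\begin{itemize}
\item $1$, and $b-h\bar b$ for $b\in R_3$, by Lemma \ref{clasps} and Table \ref{table};
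\item $b-\bar b$ for $b\in J_3$, by Corollary \ref{cor};
\item $g-g'$ for $g,g'\in\Pi$ congruent modulo $[\Pi,\Pi]$, by Corollary \ref{cor} and Lemma \ref{calculus} (2) in the exterior of $L_{12}$.
\end{itemize}
Put $x=1+X=x_1^{\lk(L_{13})}$ and $y=1+Y=x_2^{\lk(L_{23})}$. By the last item, the group $R_3/Z$ is a quotient of the commutative ring $\Z[X,Y]/(X^3,Y^3)$, in which $h=xy$. The first two items give $(h-1)J_3\subset Z$, so $X^2Y$, $XY^2$ and $X^2Y^2$ vanish in $R_3/Z$. Taking $b=1$ and $b=x$ shows that $xy$ and $x-y$ also vanish. Therefore $R_3/Z$ is generated by $x$, $x^2$ and $y^2$, and we may assume $a=px+qx^2+ry^2$.

By the rule above, positive changes with loops $x$, $x^2$ and $y^2$ add to $(\delta(L_{13}),\delta(L_{23}),\delta(L))$ the vectors
$$(0,0,\pm1),\qquad(-2,0,*),\qquad(0,-2,*),$$
respectively. These are linearly independent. Hence $p=q=r=0$, and $L'$ is equivalent to $L$.
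\end{proof}

\subsection{An algorithm}

We adapt the stabilizer procedure of \cite{HL,KM} to our standard forms. By Proposition \ref{exist} and the uniqueness in Theorem \ref{stringthm}, $V_k$ is the direct sum of the cyclic groups generated by the standard generators of degree $k$. These have order two for special monomials and infinite order otherwise. Write $v_k(\sigma)\in V_k$ for the tuple of exponents of $\sigma$ of degree $k$. Then $\sigma'\equiv\sigma$ modulo $G^k$ if and only if $v_l(\sigma')=v_l(\sigma)$ for all $l<k$. In this case, the class of $\sigma'\sigma^{-1}$ in $V_k$ is $v_k(\sigma')-v_k(\sigma)$.

\begin{lemma}\label{displace}
The group $\Gamma$ acts on each set $G/G^k$. Let $\Gamma_k$ be the stabilizer of the class of $\sigma$ in $G/G^k$. Then
$$\partial_k\colon\Gamma_k\to V_k,\qquad\Psi\mapsto v_k(\Psi\sigma)-v_k(\sigma)$$
is a homomorphism with kernel $\Gamma_{k+1}$. It depends only on the class of $\sigma$ in $G/G^k$.
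\end{lemma}

\begin{proof}
For $z\in G^k$, the element $z\sigma$ is obtained from $\sigma$ by surgery along $C_k$-trees. Attaching a collar does not change the types of these trees. Hence
$$\Psi(z\sigma)\equiv z\,\Psi(\sigma)\pmod{G^{k+1}}$$
for all $\Psi\in\Gamma$. This shows that $\Gamma$ acts on $G/G^k$, and that $\partial_k$ does not change when $\sigma$ is replaced by $z\sigma$. Taking $z=\Psi'(\sigma)\sigma^{-1}$ with $\Psi'\in\Gamma_k$ gives $\partial_k(\Psi\Psi')=\partial_k(\Psi)+\partial_k(\Psi')$. The kernel is $\Gamma_{k+1}$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algthm}]
Fix an effective enumeration of each $V_k$. From the diagram, find a string link $\sigma$ with closure $L$. We record elements of $\Gamma$ as words in the generators in Table \ref{table}. Their effect on exponents is computable: we perform the moves of Definition \ref{moves}, or their inverses, on a diagram and apply Theorem \ref{stringthm}.

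Start with the finite generating set of $\Gamma_1=\Gamma$. For $k=1,\dots,2n-1$, given generators $\Psi_1,\dots,\Psi_s$ of $\Gamma_k$, do the following.
\begin{enumerate}
\item Compute the elements $\partial_k(\Psi_r)$. They generate $\Lambda_k=\partial_k(\Gamma_k)\subset V_k$.
\item Find the first element $\nu_k$ of the coset $v_k(\sigma)+\Lambda_k$. Find $\Psi=\Psi_1^{m_1}\cdots\Psi_s^{m_s}$ with $v_k(\Psi\sigma)=\nu_k$, and replace $\sigma$ by $\Psi\sigma$. This does not change the exponents of lower degree, nor $\partial_k$.
\item Find a basis of the lattice of solutions of $\sum_rm_r\partial_k(\Psi_r)=0$. As generators of $\Gamma_{k+1}$, take the corresponding products $\Psi_1^{m_1}\cdots\Psi_s^{m_s}$ and all iterated commutators of the $\Psi_r$ of weights $2,\dots,2n-1$.
\end{enumerate}
These steps need only linear algebra over $\Z$. Since $\Gamma$ is nilpotent of class less than $2n$, the commutators in Step 3 generate $[\Gamma_k,\Gamma_k]$. So the listed elements do generate $\ker\partial_k=\Gamma_{k+1}$. Put $\nu(L)=(\nu_1,\dots,\nu_{2n-1})$.

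The closure of the standard form with exponents $\nu(L)$ is self $\Delta$-equivalent to $L$. So links with the same output are equivalent.

Conversely, let $L$ and $L'$ be equivalent, and run the procedure on string links $\sigma$ and $\sigma'$ with these closures. By Theorem \ref{mainthm}, the two string links lie in one $\Gamma$-orbit at every stage. Suppose that they agree modulo $G^k$ at the start of stage $k$, as they do for $k=1$. Then they have the same $\Gamma_k$ and $\Lambda_k$. Any element of $\Gamma$ sending $\sigma$ to $\sigma'$ lies in $\Gamma_k$, so $v_k(\sigma')-v_k(\sigma)\in\Lambda_k$. Step 2 therefore chooses the same $\nu_k$ for both, and afterwards they agree modulo $G^{k+1}$. By induction, $\nu(L)=\nu(L')$.
\end{proof}

\end{document}
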